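\documentclass[12pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defn}{Definition}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{A uniform splitting theorem for algebraic groups with good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finitely generated field, or the function field of a variety over a field of type $(\mathrm{F}'_m)$, and let $V$ be a divisorial set of valuations of $K$. It is conjectured that a simple algebraic group has only finitely many $K$-forms with good reduction at $V$. We prove, in every dimension and in good characteristic, that outside type $E_8$ all these forms are split by a single finite extension of $K$. In characteristic zero, after deleting finitely many valuations, this extension can be chosen unramified at $V$, and the result extends to $E_8$ up to zero-cycles of degree one. As a corollary, the Tate--Shafarevich set of a reductive group without $E_8$ factors is killed by a single finite extension in characteristic zero.
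\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The finiteness theorems of arithmetic often begin by producing one number field that controls all the objects under study. For abelian varieties of given dimension with good reduction outside a fixed set of primes, the theorem of Hermite and Minkowski gives a single field over which all their $n$-torsion points are rational. This paper proves an analogue for linear algebraic groups over fields of arbitrary dimension.

A reductive group $G$ over a field $K$ has \emph{good reduction} at a discrete valuation $v$ if $G_{K_v}$ is the generic fiber of a reductive group scheme over the valuation ring of the completion $K_v$. We consider two kinds of pairs $(K,V)$.
\begin{enumerate}[(A)]
\item $K$ is finitely generated, and $V$ is the set of valuations given by the prime divisors of a normal separated model of $K$ of finite type over $\Z$.
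\item $K=k(X)$ for a normal geometrically integral variety $X$ over a field $k$, and $V$ is the set of valuations given by the prime divisors of $X$.
\end{enumerate}
The following problem is due to Chernousov, A.~Rapinchuk and I.~Rapinchuk.

\begin{con}[\cite{CRR}, \cite{RR20}, \cite{Ra26}]\label{con}
Let $(K,V)$ be as in (A), or as in (B) with $k$ satisfying a condition of Serre's type (F). In good characteristic, a reductive $K$-group has only finitely many $K$-forms with good reduction at all $v\in V$.
\end{con}

In arbitrary dimension this is known for tori in characteristic zero and for inner forms of type $A$; see \cite{RR22}, \cite{RR23}, \cite{Ra26}. The results for other types concern fields of small dimension or special function fields. Spinor groups and some unitary groups were treated in \cite{CRR} over curves and over two-dimensional global fields. Srinivasan \cite{Sr} treated skew-hermitian forms over quaternion algebras in the case of curves. Recently I.~Rapinchuk \cite{Ra26} extended her result to curves over number fields and obtained results for $p$-adic surfaces.

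These proofs rest on the finiteness of unramified cohomology. In case (A) that is a well-known open problem from degree $3$ on. In case (B) it is false: by Totaro's theorem \cite{To}, a very general complex abelian threefold has infinite unramified $H^3$ with $\Z/2$ coefficients.

We show that the first step towards Conjecture \ref{con}, the existence of a common splitting field, does not need this finiteness. For an irreducible root system $\Phi$, define $m=m(\Phi)$ by the following table.
\[
\begin{array}{c|cccc}
\Phi & A_r & B_r,\ C_r,\ D_r\ (r\geq5) & D_4,\ G_2,\ F_4,\ E_6,\ E_7 & E_8\\ \hline
m & 2(r+1) & 2 & 6 & 30
\end{array}
\]
Every prime dividing $m$ divides the order of the Weyl group. A field $k$ is \emph{of type} $(\mathrm{F}'_m)$ if $F^*/F^{*m}$ is finite for all finite separable extensions $F/k$.

\begin{mainthm}
Let $(K,V)$ be as in (A), or as in (B) with $k$ of type $(\mathrm{F}'_m)$. Assume that $\operatorname{char}K$ does not divide $m=m(\Phi)$.
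\begin{enumerate}[(i)]
\item If $\Phi\neq E_8$, there is a finite separable extension $L/K$ that splits every absolutely almost simple $K$-group of type $\Phi$ with good reduction at all $v\in V$.
\item If $\Phi=E_8$ and $\operatorname{char}K=0$, there is a finite extension $L/K$ such that, for every such group $G$, the degrees of the finite extensions of $L$ that split $G$ have greatest common divisor $1$.
\item If $\operatorname{char}K=0$, then $V$ has a subset $V'$ with finite complement such that (i) and (ii) hold for $(K,V')$ with $L/K$ unramified at all $v\in V'$.
\end{enumerate}
\end{mainthm}

In (iii) the same set $V'$ appears in the hypothesis on the groups and in the conclusion on $L$. So (iii) does not follow from (i) and (ii) by discarding the places that ramify in $L$. Part (i) covers all outer forms, trialitarian ones included, with no restriction on the Schur indices of the Tits algebras. Consequences for reductive groups and for the global-to-local map are given in \S\ref{sec:cons}.

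The theorem falls short of Conjecture \ref{con} in two ways. It identifies the forms over $L$ and does not count them over $K$. In type $E_8$ it gives a zero-cycle of degree one instead of a splitting. The first gap is a serious one: we show in Proposition \ref{prop:threefold} that, for spinor groups on a threefold $X$ over a finite field, closing it is equivalent to the finiteness of $CH^2(X)/2$.

The idea of the proof is to apply Suslin's rigidity argument \cite{Su} to the generic point of a model of $K$. The difference between the generic point and a constant point becomes divisible by $n$ over a finite extension of $K$. This extension depends only on the model, and it makes all unramified classes modulo $n$ constant at once. Evaluating unramified classes on the generic point, viewed as a zero-cycle, is a standard device; see \cite{Me}. To obtain an unramified extension we work with Artin's good neighbourhoods \cite[Exp.~XI]{SGA4}. The passage from cohomology to groups goes through a finite chain of invariants, as in \cite{CRR} and \cite{Sr}, but each invariant is killed instead of counted. The closest earlier result that we know for all types is the theorem of Gille and Pianzola \cite{GP}, that in characteristic zero a torsor under a reductive group scheme over a Laurent polynomial ring is trivialized by a finite \'etale cover.

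\section{Notations}

For a discrete valuation $v$ of $K$, we write $K_v$ for the completion, $\cO_v$ for the valuation ring of $K_v$ and $K^{(v)}$ for the residue field. If $L/K$ is finite and separable, $V_L$ is the set of all extensions to $L$ of the valuations in $V$. Separable extensions of $K$ are taken inside a fixed separable closure.

For $n$ invertible in a field $F$ we put $H^i(F,n)=H^i(F,\mu_n^{\otimes(i-1)})$. Thus $H^1(F,n)=H^1(F,\Z/n)$, and $H^2(F,n)$ is the $n$-torsion of $\Br F$. The fundamental ideal of the Witt ring of $F$ is $I(F)$.

We write $G_0$ for the split adjoint group of type $\Phi$, and $\tilde G_0$ for its simply connected cover, with center $Z$ and split Borel subgroup $\tilde B_0$.

\section{Outline of the proof of the Main Theorem}\label{sec:outline}

Let $V$ be a set of discrete valuations of $K$ such that
\begin{enumerate}
\item[(R)] $m$ is invertible in $K^{(v)}$ for all $v\in V$.
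\end{enumerate}
Let $L/K$ be finite and separable, and let $n$ divide a power of $m$. We define $U^i(L,n)\subseteq H^i(L,n)$ as follows. For $i=1,2$ it consists of the classes unramified at all $w\in V_L$. For $i\geq3$ it consists of the classes unramified at all $w\in V_L$ with $\operatorname{char}L^{(w)}=\operatorname{char}K$.

Let $\cF$ be a family of finite separable extensions of $K$, with $K\in\cF$. Consider the following condition.
\begin{enumerate}
\item[(C)] For all $L\in\cF$, all $i\geq1$ and all $n$ dividing a power of $m$, there is $L'\in\cF$ containing $L$ such that the restriction map $U^i(L,n)\to H^i(L',n)$ is zero.
\end{enumerate}
The groups $U^i(L,n)$ are not assumed to be finite.

\begin{thm}\label{thm:kill}
Let $(K,V)$ be as in the Main Theorem. After deleting finitely many valuations from $V$, condition (R) holds and there is a family $\cF$ satisfying (C). If $\operatorname{char}K=0$, this can be done so that all members of $\cF$ are unramified at all the remaining valuations.
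\end{thm}
\begin{proof}
See \S\ref{sec:kill}.
\end{proof}

\begin{thm}\label{thm:split}
Suppose that $(K,V,\cF)$ satisfies (R) and (C). Then statements (i) and (ii) of the Main Theorem hold with some $L\in\cF$.
\end{thm}
\begin{proof}
See \S\ref{sec:proof}.
\end{proof}

Deleting valuations from $V$ can only enlarge the set of groups with good reduction. Hence the Main Theorem follows from Theorems \ref{thm:kill} and \ref{thm:split}.

In \S\ref{sec:prelim} we state the results that we quote. Theorem \ref{thm:kill} is proved in \S\ref{sec:kill}. In \S\ref{sec:inv} we show that the invariants of a group with good reduction are unramified, and in \S\ref{sec:proof} we deduce Theorem \ref{thm:split}. The last section contains the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Residues and unramified classes}\label{sec:res}
If $n$ is invertible in $K^{(v)}$, there is a residue map $\partial_v:H^i(K,n)\to H^{i-1}(K^{(v)},n)$. It factors through $H^i(K_v,n)$. The group $H^i_{\text{\'et}}(\cO_v,\mu_n^{\otimes(i-1)})=H^i(K^{(v)},n)$ injects into $H^i(K_v,n)$, and its image is the kernel of the residue. If $w$ extends $v$ with ramification index $e$, then $\partial_w(\alpha_L)=e\,(\partial_v\alpha)_{L^{(w)}}$. See \cite[Part I, \S\S7--8]{GMS}. A class is \emph{unramified} at $v$ if its residue is zero.

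For a scheme $X$ on which $n$ is invertible, let $\cH^i$ be the Zariski sheaf associated with $U\mapsto H^i_{\text{\'et}}(U,\mu_n^{\otimes(i-1)})$. Sections of $\cH^i$ pull back along arbitrary morphisms. In particular a section $\alpha$ has a value $\alpha(x)\in H^i(F,n)$ at every point $x:\Spec F\to X$.

Suppose that $X$ is smooth and integral over a field. By the Bloch--Ogus theorem, evaluation at the generic point identifies $H^0(X,\cH^i)$ with the group of classes of the function field that are unramified at all prime divisors of $X$ (\cite{BO}, \cite[\S4]{CT}). We call these classes \emph{unramified on $X$}.

For a smooth projective curve $\bar C$ over $F$ and $\beta\in H^{i+1}(F(\bar C),n)$, we have the reciprocity law \cite[\S2]{Ro}
\begin{equation}\label{eq:rec}
\sum_{x\in\bar C}\operatorname{cor}_{F(x)/F}\partial_x\beta=0.
\end{equation}

\subsection{Fields of type $(\mathrm{F}'_m)$}\label{sec:F}
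Let $k$ be of type $(\mathrm{F}'_m)$, of characteristic not dividing $m$. Then every finite separable extension $k'$ of $k$ is of type $(\mathrm{F}'_n)$ for all $n$ dividing a power of $m$ \cite[Lemma 4.1]{Sr}. All the groups $H^i(k',n)$ are finite \cite[Theorem 1.1]{Ra19}. Finite fields are of type $(\mathrm{F}'_m)$, so in positive characteristic case (A) is contained in case (B).

\subsection{Quadratic forms}\label{sec:quad}
In characteristic different from $2$ there are isomorphisms
\[
e_j:I(F)^j/I(F)^{j+1}\to H^j(F,2)
\]
by \cite{OVV}. They carry the second residue map to the residue map of \S\ref{sec:res}; see \cite{Ar}. By the Arason--Pfister theorem, a nonzero anisotropic form in $I(F)^j$ has dimension at least $2^j$ \cite[Ch.~X, \S5]{Lam}.

\subsection{Exceptional groups}\label{sec:exc}
Let $\Phi$ be $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, and let $N$ be $2$, $6$, $6$, $12$ or $60$ respectively. For fields $F$ in which $m$ is invertible, the Rost invariant is a natural map of pointed sets
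\[
r:H^1(F,\tilde G_0)\to H^3(F,N);
\]
see \cite[Part II]{GMS}. We use the following facts.
\begin{enumerate}
\item[(E1)] If $\Phi\neq E_8$, the kernel of $r$ is trivial \cite{Ga01}.
\item[(E2)] Let $\Phi=E_8$, $\operatorname{char}F=0$ and $r(\zeta)=0$. For $\ell=3$ and for $\ell=5$, the class $\zeta$ is killed by a finite extension of degree prime to $\ell$ (\cite{Ch10} for $\ell=3$; \cite{Ch94} and \cite[\S15]{Ga09} for $\ell=5$).
\item[(E3)] Under the hypotheses of (E2), there is an invariant $u(\zeta)\in H^5(F,2)$, compatible with field extensions, which vanishes if and only if $\zeta$ is killed by an extension of odd degree \cite{Se}.
\item[(E4)] Every torsor under split $E_8$ is killed by an extension whose degree has no prime factors other than $2$, $3$ and $5$ \cite{Ti}.
\end{enumerate}

\section{Killing unramified classes}\label{sec:kill}

\subsection{Rigidity at the generic point}
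The following lemma is Suslin's argument.

\begin{lem}\label{lem:rigid}
Let $\bar C$ be a smooth projective geometrically connected curve over a field $F$, let $D$ be a finite set of closed points, and put $C=\bar C\setminus D$. Let $n$ be invertible in $F$ and let $c_0,c_1\in C(F)$. Suppose that
\begin{equation}\label{eq:div}
c_1-c_0=nz+\operatorname{div}f,
\end{equation}
where $z$ is a divisor on $C$, and $f$ is a rational function that is regular and equal to $1$ at all points of $D$. Then $\alpha(c_1)=\alpha(c_0)$ for all $i$ and all $\alpha\in H^0(C,\cH^i)$.
\end{lem}
\begin{proof}
Put $\beta=(f)\cup\alpha\in H^{i+1}(F(C),n)$. At a point of $D$ the function $f$ is an $n$-th power in the completion, so $\beta$ has residue zero. At $x\in C$ the residue is $\operatorname{ord}_x(f)\,\alpha(x)$, up to a sign independent of $x$. By \eqref{eq:div}, $\operatorname{ord}_x(f)$ is congruent modulo $n$ to the multiplicity of $x$ in $c_1-c_0$. The claim now follows from \eqref{eq:rec}.
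\end{proof}

We will obtain \eqref{eq:div} from generalized Jacobians. Let $\bar X\to B$ be a smooth projective curve with geometrically connected fibers, and let $D\subset\bar X$ be finite, \'etale and surjective over $B$. Line bundles of relative degree zero together with a trivialization along $D$ are classified by a smooth commutative $B$-group scheme $J$. It is an extension of the abelian scheme $\Pic^0_{\bar X/B}$ by the torus $R_{D/B}\mathbb{G}_m/\mathbb{G}_m$; see \cite[Ch.~8--9]{BLR}. So if $n$ is invertible on $B$, multiplication by $n$ on $J$ is finite, \'etale and surjective.

For a point $\Spec F\to B$, the group $J(F)$ consists of the divisors of degree zero on $(\bar X\setminus D)_F$, modulo the divisors of functions equal to $1$ on $D_F$. Hence \eqref{eq:div} can be solved as soon as the class of $c_1-c_0$ lies in $nJ(F)$.

\begin{prop}\label{prop:const}
Let $X$ be a smooth geometrically integral variety over any field $k$, let $K=k(X)$, and let $n$ be invertible in $k$. There are a finite separable extension $L/K$ and a finite separable extension $k'/k$ inside $L$ with the following property. For every $i\geq1$ and every $\alpha\in H^i(K,n)$ unramified on $X$, the class $\alpha_L$ comes from $H^i(k',n)$.
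\end{prop}
\begin{proof}
We may assume that $\dim X>0$. Let $\Omega$ be an algebraic closure of $K$, and let $\delta\in X(\Omega)$ be the generic point. Choose a point $x_0\in X(k')$, where $k'\subset\Omega$ is finite and separable over $k$.

The variety $X_\Omega$ is irreducible, so it contains an irreducible curve through $\delta$ and $x_0$ \cite[\S6]{Mu}. Normalize this curve and remove a point if it is projective. We get a smooth affine curve $C$ over $\Omega$, a morphism $\varphi:C\to X$, and points $c_1,c_0\in C(\Omega)$ above $\delta,x_0$. The group of $\Omega$-points of the generalized Jacobian of $C$ is $n$-divisible, so \eqref{eq:div} has a solution $(z,f)$.

The curve, its smooth compactification, and $\varphi,c_0,c_1,z,f$ are all defined over a finite extension $M$ of $Kk'$. None of these choices involves $\alpha$. Lemma \ref{lem:rigid}, applied to $\varphi^*\alpha$, gives
\[
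\alpha_M=\alpha(\delta)=\alpha(x_0)_M
\]
for every $\alpha$ unramified on $X$. Let $L$ be the separable closure of $K$ in $M$. It contains $k'$, and $H^i(L,n)\to H^i(M,n)$ is bijective because $M/L$ is purely inseparable. Hence $\alpha_L=\alpha(x_0)_L$.
\end{proof}

\subsection{Polycurves}
In this subsection $k$ has characteristic zero. The base $S$ is either $\Spec k$ or, when $k$ is a number field, a nonempty open subscheme of the spectrum of its ring of integers.

\begin{defn}
The only \emph{polycurve} of dimension $0$ over $S$ is $S$ itself. A polycurve of dimension $d>0$ over $S$ is a scheme $X=\bar X\setminus D$, where
\begin{itemize}
\item $\bar X\to B$ is a smooth projective curve with geometrically connected fibers over a polycurve $B$ of dimension $d-1$ over $S$;
\item $D\subset\bar X$ is closed, and is finite, \'etale and surjective over $B$;
\item $X$ contains a closed subscheme $W$ that is finite, \'etale and surjective over $B$.
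\end{itemize}
\end{defn}

Apart from the presence of $W$, these are Artin's good neighbourhoods. A polycurve is smooth over $S$ with geometrically integral fibers.

\begin{lem}\label{lem:exist}
Let $U$ be an integral scheme of finite type over $S$ with geometrically integral generic fiber. Then some nonempty open subscheme of $U$ is a polycurve over a nonempty open subscheme of $S$.
\end{lem}
\begin{proof}
Let $K$ be the function field of $U$. We use induction on $d=\operatorname{trdeg}_kK$. If $d=0$, then $U\to S$ is birational and the claim is clear.

If $d>0$, choose a field $F$ with $k\subseteq F\subset K$ that is algebraically closed in $K$ and satisfies $\operatorname{trdeg}_FK=1$. Then $K=F(\bar C)$ for a smooth projective geometrically connected $F$-curve $\bar C$. Spread it out to a smooth projective curve $\bar X\to B$ with geometrically connected fibers, where $B$ is a model of $F$ over $S$. A dense open subscheme $U'\subseteq\bar X$ is isomorphic to an open subscheme of $U$.

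Choose a nonempty finite set of closed points of $\bar C$ containing $\bar C\setminus U'_F$, and one more closed point. Let $D$ and $W$ be the respective closures in $\bar X$. After shrinking $B$, they are disjoint and finite \'etale over $B$, and $\bar X\setminus D\subseteq U'$. By induction we can shrink $B$ further so that it is a polycurve.
\end{proof}

\begin{lem}\label{lem:cover}
A connected finite \'etale cover $Y$ of a polycurve $X$ over $S$ is a polycurve of the same dimension over a connected finite \'etale cover of $S$.
\end{lem}
\begin{proof}
The case of dimension $0$ is clear. In general, let $\bar Y$ be the normalization of $\bar X$ in $Y$. The generic points of $D$ have characteristic zero, so the cover is tamely ramified along $D$. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, $\bar Y$ is obtained \'etale locally along $D$ by extracting a root, of invertible order, of an equation of $D$. Hence $\bar Y$ is smooth and projective over $B$, and the reduced inverse image $D'$ of $D$ is finite \'etale over $B$.

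In the Stein factorization $\bar Y\to B'\to B$, the scheme $B'$ is therefore a connected finite \'etale cover of $B$. It is a polycurve by induction. Both $D'$ and the inverse image of $W$ are nonempty and finite \'etale over $B'$, hence surjective over $B'$.
\end{proof}

\begin{prop}\label{prop:etale}
Let $X$ be a polycurve over $S$ with function field $K$, and let $n$ be invertible on $S$. There is a connected finite \'etale cover $Y\to X$ with the following property. Let $L$ be the function field of $Y$ and $k'$ the algebraic closure of $k$ in $L$. For every $i\geq1$ and every $\alpha\in H^i(K,n)$ unramified on $X_k$, the class $\alpha_L$ comes from $H^i(k',n)$.
\end{prop}
\begin{proof}
We use induction on the dimension of the polycurve. In dimension $0$ there is nothing to prove.

Let $B_1$ be a connected component of $W$. It is a polycurve by Lemma \ref{lem:cover}. The scheme $X_1=X\times_BB_1$ is a connected finite \'etale cover of $X$, and $X_1\to B_1$ has a tautological section $s$. Let $J\to B_1$ be the generalized Jacobian of $X_1$, and let $a:X_1\to J$ be the morphism $x\mapsto x-s$. Pull back the finite \'etale cover $n:J\to J$ along $a$, and let $Y_1$ be a connected component of the result. Let $L_1$ be its function field.

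Consider the curve $C=X_1\times_{B_1}\Spec L_1$ over $L_1$. It has the point $c_0$ given by $s$, and the point $c_1$ given by $\Spec L_1\to Y_1\to X_1$. By the construction of $Y_1$, the class of $c_1-c_0$ lies in $nJ(L_1)$.

Let $\alpha\in H^0(X_k,\cH^i)$, and let $\beta$ be its pullback along $B_{1,k}\xrightarrow{s}X_{1,k}\to X_k$. Then $\beta$ is unramified on $B_{1,k}$. Lemma \ref{lem:rigid}, applied to the pullback of $\alpha$ to $C$, gives
\[
\alpha_{L_1}=\alpha(c_1)=\alpha(c_0)=\beta_{L_1}.
\]
By induction there is a connected finite \'etale cover $B_2\to B_1$, independent of $\alpha$, over whose function field all such $\beta$ become constant. Any connected component $Y$ of $Y_1\times_{B_1}B_2$ has the required property.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:kill}.}

\emph{Positive characteristic.} By \S\ref{sec:F} we may assume that we are in case (B). Condition (R) holds. Let $\cF$ consist of all finite separable extensions of $K$, and let $L\in\cF$.

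Let $Y$ be the smooth locus of the normalization of $X$ in $L$. It is nonempty, and geometrically integral over a finite separable extension of $k$. All classes in $U^i(L,n)$ are unramified on $Y$. By Proposition \ref{prop:const} there are $L_1\in\cF$ containing $L$, and a finite separable extension $k_1/k$ inside $L_1$, such that the image of $U^i(L,n)$ in $H^i(L_1,n)$ comes from $H^i(k_1,n)$. The last group is finite, so it is killed by a finite separable extension $k_2/k_1$. Take $L'=L_1k_2$.

\emph{Characteristic zero.} In case (B), put $S=\Spec k$. In case (A), let $k$ be the algebraic closure of $\mathbb{Q}$ in $K$, and let $S$ be the spectrum of the ring of integers of $k$ with $m$ inverted. By Lemma \ref{lem:exist}, after shrinking $S$, the model defining $V$ contains an open subscheme $X$ that is a polycurve over $S$. Delete from $V$ the finitely many valuations that are not prime divisors of $X$. Then (R) holds. Let $\cF$ consist of the function fields of the connected finite \'etale covers of $X$. They are unramified at $V$.

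Let $L\in\cF$. By Lemma \ref{lem:cover} and Proposition \ref{prop:etale}, there is $L_1\in\cF$ containing $L$ with the following properties. It is the function field of a polycurve $Y_1$ over a connected finite \'etale cover $S_1$ of $S$, with function field $k_1$. For each $\alpha\in U^i(L,n)$ there is $\alpha_0\in H^i(k_1,n)$ with $\alpha_{L_1}=(\alpha_0)_{L_1}$.

It suffices to find a connected finite \'etale cover $S_2\to S_1$ whose function field $k_2$ kills all these classes $\alpha_0$, since then $L'=L_1k_2$ belongs to $\cF$. In case (B) such a cover exists because $H^i(k_1,n)$ is finite.

Suppose that we are in case (A). If $i\geq3$, take $k_2=k_1(\sqrt{-1})$. It is unramified over $S_1$ because $m$ is even, and it has cohomological dimension $2$.

Now let $i\leq2$, and let $\mathfrak p$ be a closed point of $S_1$. The fiber of $Y_1$ over $\mathfrak p$ defines a valuation $w\in V_{L_1}$ with ramification index $1$ over $\mathfrak p$. The residue field of $\mathfrak p$ is algebraically closed in that of $w$, so restriction between them is injective on $H^0$ and $H^1$. As $\partial_w\alpha_{L_1}=0$, we get $\partial_{\mathfrak p}\alpha_0=0$.

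For $i=1$, this shows that $\alpha_0$ lies in $H^1_{\text{\'et}}(S_1,\Z/n)$. This group is finite by the Hermite--Minkowski theorem, so it is killed by a finite \'etale cover.

For $i=2$, it shows that the local invariants of $\alpha_0$ vanish outside the finite set $\Sigma$ of places of $k_1$ that are not in $S_1$. For large $a$, the field $k_2=k_1(\sqrt{-1},\mu_{n^a})$ is totally imaginary and has local degree divisible by $n$ at every finite place in $\Sigma$. So it kills every $\alpha_0$. It is unramified over $S_1$.\qed

\section{Invariants of groups with good reduction}\label{sec:inv}

In this section $v$ is a discrete valuation of $K$, and $m$ is invertible in $\kappa=K^{(v)}$. We let $G$ be an adjoint $K$-group of type $\Phi$ with good reduction at $v$. Recall that $\operatorname{Aut}(G_0)$ is the semidirect product of $G_0$ and the group $\operatorname{Out}$ of automorphisms of the Dynkin diagram \cite[Exp.~XXIV]{SGA3}. The center $Z$ is a product of groups $\mu_n$ with $n$ dividing a power of $m$.

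\begin{lem}\label{lem:lift}
\begin{enumerate}[(i)]
\item The action of the absolute Galois group of $K$ on the Dynkin diagram of $G$ is unramified at $v$.
\item Suppose that $G$ is the twist of $G_0$ by $\xi\in H^1(K,G_0)$. Then $\xi_{K_v}$ comes from a class $\xi_v\in H^1(\cO_v,G_0)$. The Tits class $t(\xi)\in H^2(K,Z)$ is unramified at $v$.
\item If moreover $t(\xi)=0$, then $\xi$ lifts to $\zeta\in H^1(K,\tilde G_0)$ and $\xi_v$ lifts to $\zeta_v\in H^1(\cO_v,\tilde G_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
A reductive model of $G_{K_v}$ is a form of $G_0$, so it corresponds to an $\operatorname{Aut}(G_0)$-torsor $P$ over $\cO_v$. The $\operatorname{Out}$-torsor $P/G_0$ is finite and \'etale over $\cO_v$. This gives (i).

In (ii), the class $\xi$ gives a $K_v$-point of $P/G_0$, which extends to an $\cO_v$-point. The inverse image of this point in $P$ is a $G_0$-torsor $\xi_v$ with generic fiber $\xi_{K_v}$. Hence $t(\xi)_{K_v}$ is the image of $t(\xi_v)\in H^2(\cO_v,Z)$.

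Finally, $H^2(\cO_v,Z)\to H^2(K_v,Z)$ is injective. So $t(\xi)=0$ implies $t(\xi_v)=0$, and (iii) follows.
\end{proof}

In the next three lemmas we assume that we are in situation (iii). The classes $\zeta$ and $\zeta_v$ need not agree over $K_v$. Only their images in $H^1(K_v,G_0)$ do.

\begin{lem}\label{lem:quad}
Let $\Phi$ be $B_r$ or $D_r$. Let $q_0$ be the split quadratic form with $\tilde G_0=\operatorname{Spin}(q_0)$, and let $q$ be the twist of $q_0$ by $\zeta$. Put $\phi=[q]-[q_0]\in I(K)$. If $\phi\in I(K)^j$, then $e_j(\phi)$ is unramified at $v$.
\end{lem}
\begin{proof}
Let $q_v$ be the twist of $q_0$ by $\zeta_v$. It is a nonsingular form over $\cO_v$, so $\phi_v=[q_v]-[q_0]$ has second residue zero.

In type $B_r$ we have $G_0=SO(q_0)$, so $q\cong q_v$ over $K_v$. In type $D_r$ the forms $q$ and $q_v$ are similar over $K_v$, and $[q_0]=0$. In both cases $\phi_v=\langle\lambda\rangle\phi$ over $K_v$ for some $\lambda\in K_v^*$. Thus $\phi_v\in I(K_v)^j$ and $\phi_v\equiv\phi$ modulo $I(K_v)^{j+1}$. Therefore $\partial_ve_j(\phi)=\partial_ve_j(\phi_v)=0$.
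\end{proof}

\begin{lem}\label{lem:rost}
If $\Phi$ is exceptional, then $r(\zeta)$ is unramified at $v$.
\end{lem}
\begin{proof}
Let $\mathcal B$ be the quotient of the torsor $\zeta_v$ by $\tilde B_0$. It is smooth and projective over $\cO_v$ with geometrically integral fibers, and its generic fiber is the variety of Borel subgroups of $G_{K_v}$. Let $F$ be the function field of $\mathcal B$. The special fiber $\mathcal B_\kappa$ defines a valuation of $F$ that extends $v$, has ramification index $1$, and has residue field $\kappa(\mathcal B_\kappa)$.

The group $G_F$ has a Borel subgroup, so $\zeta_F$ reduces to $\tilde B_0$. Since $H^1(F,\tilde B_0)$ is trivial, $\zeta_F$ is trivial and $r(\zeta)_F=0$. Hence the class $\partial_vr(\zeta)\in\Br\kappa$ dies in $\Br\kappa(\mathcal B_\kappa)$.

It remains to see that $\Br\kappa\to\Br\kappa(\mathcal B_\kappa)$ is injective. As $\mathcal B_\kappa$ is smooth, its Brauer group injects into that of its function field. We also have the exact sequence
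\[
\Pic(\mathcal B_\kappa)\to\Pic(\mathcal B_{\kappa^{\mathrm{sep}}})^{\operatorname{Gal}}\to\Br\kappa\to\Br(\mathcal B_\kappa).
\]
Since $\tilde G_0$ is simply connected, every line bundle on $\mathcal B_{\kappa^{\mathrm{sep}}}$ is associated with a character of $\tilde B_0$. The $\tilde B_0$-torsor $\zeta_v\to\mathcal B$ shows that these line bundles are defined over $\kappa$. So the first map is surjective and the last is injective.
\end{proof}

\begin{lem}\label{lem:semenov}
Let $\Phi=E_8$, $\operatorname{char}\kappa=0$ and $r(\zeta)=0$. Then $u(\zeta)$ is unramified at $v$.
\end{lem}
\begin{proof}
Here $\tilde G_0=G_0$, so $\zeta_{K_v}$ comes from $\zeta_v$. Choose an isomorphism $\cO_v\cong\kappa[[t]]$. By Hensel's lemma, $\zeta_v$ is the base change of its reduction $\bar\zeta\in H^1(\kappa,G_0)$. Restriction from $\kappa$ to $\kappa((t))$ is injective on cohomology, so $r(\bar\zeta)=0$ and $u(\bar\zeta)$ is defined. By (E3), $u(\zeta)_{K_v}=u(\bar\zeta)_{K_v}$, and this class has residue zero.
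\end{proof}

\section{Proof of Theorem \ref{thm:split}}\label{sec:proof}

Let $\mathcal G$ be the collection of all absolutely almost simple $K$-groups of type $\Phi$ with good reduction at $V$. Passing to the adjoint group preserves good reduction and does not change the splitting fields, so we may restrict to adjoint groups. If $G\in\mathcal G$ and $L\in\cF$, then $G_L$ has good reduction at all $w\in V_L$.

We will enlarge a field $L\in\cF$ finitely many times, starting from $L=K$. At each stage we attach to every $G\in\mathcal G$ a class in a group $U^i(L,n)$, where $i$ and $n$ do not depend on $G$. Condition (C) then gives a larger member of $\cF$ that kills all these classes together. We call the new field $L$ again.

\medskip
\noindent\emph{Step 1: passing to inner forms.} The group $\operatorname{Out}$ is trivial, $\Z/2$ or $S_3$. If it is nontrivial, compose the Galois action on the Dynkin diagram with the surjection $\operatorname{Out}\to\Z/2$. By Lemma \ref{lem:lift}(i), this gives a class in $U^1(L,2)$. Kill these classes. In type $D_4$ the action now factors through $\Z/3$ and gives a class in $U^1(L,3)$. Kill these too. Every $G_L$ is now the twist of $G_0$ by a class $\xi\in H^1(L,G_0)$.

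\medskip
\noindent\emph{Step 2: the Tits class.} By Lemma \ref{lem:lift}(ii), the components of $t(\xi)$ lie in $U^2(L,n)$, where $n$ is the exponent of $Z$. Kill them. Every $\xi$ now lifts to a class $\zeta\in H^1(L,\tilde G_0)$, and the lemmas of \S\ref{sec:inv} apply over $L$ and its extensions in $\cF$.

\medskip
\noindent\emph{Step 3: classical types.} In types $A_r$ and $C_r$ the set $H^1(L,\tilde G_0)$ is trivial, so $G_L$ is split.

In types $B_r$ and $D_r$, let $\phi\in I(L)$ be as in Lemma \ref{lem:quad}. Suppose that $\phi\in I(L)^j$ for all $G\in\mathcal G$. By that lemma, $e_j(\phi)\in U^j(L,2)$. After killing these classes we have $\phi\in I(L)^{j+1}$ for all $G$. Repeat this until $\phi\in I(L)^j$ with $2^j>2r+2$. Each $\phi$ is represented by a form of dimension at most $2r+2$, so $\phi=0$ by the Arason--Pfister theorem. Thus $q\cong q_0$ and $G_L$ is split.

\medskip
\noindent\emph{Step 4: exceptional types.} By Lemma \ref{lem:rost}, $r(\zeta)\in U^3(L,N)$, and $N$ divides a power of $m$. Kill these classes. If $\Phi\neq E_8$, then $\zeta$ is trivial by (E1), so $G_L$ is split. This proves (i).

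Let $\Phi=E_8$ and $\operatorname{char}K=0$. By Lemma \ref{lem:semenov}, $u(\zeta)\in U^5(L,2)$. Kill these classes. Now, for every prime $\ell$, the group $G_L$ is split by a finite extension of $L$ of degree prime to $\ell$. This follows from (E3) for $\ell=2$, from (E2) for $\ell=3,5$, and from (E4) for $\ell>5$. This proves (ii).\qed

\begin{rmk}
If $K$ is finitely generated of characteristic different from $2$, one field $L$ works for the types $B_r$, $C_r$ and non-trialitarian $D_r$ in all ranks at once. In particular it splits all the groups of quaternionic skew-hermitian forms studied in \cite{Sr} that have good reduction at $V$. Indeed, Steps 1 and 2 use only $U^1(L,2)$ and $U^2(L,4)$. After adjoining $\sqrt{-1}$, Step 3 can be stopped once $j$ exceeds the $2$-cohomological dimension of $K(\sqrt{-1})$, which is finite.
\end{rmk}

\section{Consequences}\label{sec:cons}

\subsection{Reductive groups and the global-to-local map}
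Conjecture \ref{con} has a companion, which predicts in particular that the kernel of the global-to-local map in Galois cohomology is finite \cite[\S6]{RR20}. We obtain both statements up to one finite base change.

\begin{cor}
Let $\operatorname{char}K=0$, and let $(K,V)$ be as in (A), or as in (B) with $k$ of Serre's type (F). Let $G$ be a connected reductive $K$-group with no factor of type $E_8$. There is a finite extension $L/K$ such that
\begin{enumerate}[(i)]
\item every $K$-form of $G$ with good reduction at all $v\in V$ is split over $L$;
\item every element of the kernel of $H^1(K,G)\to\prod_{v\in V}H^1(K_v,G)$ becomes trivial over $L$.
\end{enumerate}
\end{cor}
\begin{proof}
Delete finitely many valuations so that $G$ itself has good reduction at $V$. This only strengthens both claims.

Let $G'$ be a form with good reduction at $V$. The Galois action on its based root datum is unramified at $V$. It defines a $K$-torus with good reduction at $V$, of dimension equal to the rank of $G$. There are only finitely many such tori (\cite[Theorem 1.1]{RR22} and \cite[Theorem 4.1]{RR23}). So all the groups $G'$ become inner forms of the split group over one finite extension $K_1$.

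Over $K_1$, the adjoint group of $G'$ is a product of absolutely simple groups with good reduction at $V_{K_1}$. Apply the Main Theorem to $(K_1,V_{K_1})$ for each type that occurs, and let $L$ be the compositum of the resulting fields. An inner form of a split group is split if its adjoint group is split. This proves (i).

If $\eta$ is in the kernel in (ii), the twist of $G$ by $\eta$ is isomorphic to $G$ over every $K_v$, so it has good reduction at $V$. By (i), both $G$ and this twist are split over $L$. Hence $\eta_L$ reduces to a split Borel subgroup of $G_L$, and is therefore trivial.
\end{proof}

\subsection{Finiteness over the ground field}
The last result shows what is needed to count the forms over $K$ itself, in one of the first open cases.

\begin{prop}\label{prop:threefold}
Let $X$ be a smooth projective geometrically integral threefold over a finite field of odd characteristic. Let $K$ be its function field and $V$ the set of its prime divisors. The following are equivalent.
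\begin{enumerate}[(i)]
\item For each $n\geq5$, only finitely many $K$-isomorphism classes of spinor groups of $n$-dimensional quadratic forms have good reduction at all $v\in V$.
\item Statement (i) holds for $n=16$.
\item The group $CH^2(X)/2$ is finite.
\end{enumerate}
\end{prop}
\begin{proof}
The groups $H^i_{\text{\'et}}(X,\Z/2)$ are finite, and there is an exact sequence \cite{BO}
\[
H^3_{\text{\'et}}(X,\Z/2)\to H^0(X,\cH^3)\to CH^2(X)/2\to H^4_{\text{\'et}}(X,\Z/2).
\]
So (iii) is equivalent to the finiteness of $H^0(X,\cH^3)$. By Kato's conjecture, proved in this case in \cite{KS}, we have $H^0(X,\cH^4)=H^1(X,\cH^4)=0$. The groups $H^0(X,\cH^i)$ are finite for $i\leq2$ and zero for $i\geq5$, and $\Pic(X)/2$ is finite. Hence (iii) implies (i) by \cite[Theorem 2.1]{CRR}. Clearly (i) implies (ii).

Assume (ii). Let $\beta\in H^0(X,\cH^3)$, and choose $\phi\in I(K)^3$ with $e_3(\phi)=\beta$. The Gersten--Witt complex of $X$ is filtered by powers of the fundamental ideal, and the graded pieces are the Gersten complexes of the sheaves $\cH^j$ \cite{Fa}. The fifth step of this filtration is zero, because a point of codimension $c$ has a residue field of $2$-cohomological dimension $4-c$. So the fourth step is the Gersten complex of $\cH^4$.

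Since $\beta$ is unramified, the second residues of $\phi$ form a $1$-cocycle in the fourth step. As $H^1(X,\cH^4)=0$, we can modify $\phi$ by an element of $I(K)^4$ so that all its second residues vanish. The field $K$ is $C_4$, so $\phi$ is represented by a form $q_\beta$ of dimension $16$. This form has a nonsingular model over each $\cO_v$. Hence $\operatorname{Spin}(q_\beta)$ has good reduction at $V$.

Forms of dimension $16$ with isomorphic spinor groups are similar, and similar forms in $I(K)^3$ have the same invariant $e_3$. So $\beta\mapsto\operatorname{Spin}(q_\beta)$ is injective on isomorphism classes, and $H^0(X,\cH^3)$ is finite.
\end{proof}

\end{document}
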